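\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Long-time asymptotics of dislocations via the maximum principle]{Long-time asymptotics of equally oriented dislocations\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cozzi, D\'avila \& del Pino on the large-time motion of $N\ge2$ equally oriented dislocations in the Peierls-Nabarro model of order $2s\in(0,2)$. We track the dislocations by an ordinary differential equation, chosen so that the equation for the remainder obeys a maximum principle. One explicit barrier then replaces the Lyapunov-Schmidt reduction and its linear theory. The proof also gives a better bound on the positions of the dislocations and, for $s\in(1/2,1)$, asymptotic stability up to a translation under perturbations with no symmetry.
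\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent
The model of Peierls~\cite{P40} and Nabarro~\cite{N47} describes an edge dislocation in a crystal as a transition layer, shaped by the competition between long-range elastic forces and the periodicity of the lattice. We are concerned with its evolutionary version
\begin{equation}\label{maineq}
\partial_t u+\Ds u+W'(u)=0\quad\mbox{in }\R\times(T,+\infty),
\end{equation}
where $s\in(0,1)$ and
$$
\Ds v(x):=\frac12\int_\R\frac{2v(x)-v(x+y)-v(x-y)}{|y|^{1+2s}}\,dy.
$$
The unknown $u$ measures the slip of the atoms, and $W\in C^{4,1}(\R)$ is a potential such that
\begin{equation}\label{Wprop}
W(r+1)=W(r)=W(-r)\ \mbox{ for } r\in\R,\qquad W>0\ \mbox{ in }(0,1),\qquad W(0)=0,\qquad W''(0)>0.
\end{equation}

A single dislocation at rest is represented by the \emph{layer solution}, that is, the increasing function $w$ with
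\begin{equation}\label{layer}
\Ds w+W'(w)=0\ \mbox{ in }\R,\qquad w(-\infty)=0,\qquad w(0)=\frac12,\qquad w(+\infty)=1.
\end{equation}
It was constructed by Cabr\'e \& Sol\`a-Morales~\cite{CS05} for $s=1/2$, and by Cabr\'e \& Sire~\cite{CS15} and Palatucci, Savin \& Valdinoci~\cite{PSV13} in general. Several dislocations with the same orientation repel each other. Gonz\'alez \& Monneau~\cite{GM12} ($s=1/2$), Dipierro, Palatucci \& Valdinoci~\cite{DPV15} ($s>1/2$), and Dipierro, Figalli \& Valdinoci~\cite{DFV14} ($s<1/2$) showed that, at large scales, their positions obey
\begin{equation}\label{system}
\dot\xi=F(\xi),\qquad\mbox{where}\quad F_i(\xi):=\frac{\gamma}{2s}\sum_{j\ne i}\frac{\xi_i-\xi_j}{|\xi_i-\xi_j|^{1+2s}}\quad\mbox{and}\quad\gamma:=\|w'\|_{L^2(\R)}^{-2}.
\end{equation}
See also~\cite{PV17,MP22} for dislocations with different orientations, \cite{GL19} for the relaxation of a single one, and~\cite{HP26} for interacting fronts in higher dimensions.

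For every $N\ge2$, system~\eqref{system} has exactly one solution of the form
\begin{equation}\label{xi0}
\xi^0(t)=\beta\,t^{\frac1{1+2s}},\qquad\beta_1<\dots<\beta_N,
\end{equation}
as we recall in Lemma~\ref{betalem}. Cozzi, D\'avila \& del Pino~\cite{CDP20} proved that~\eqref{maineq} has solutions which follow $\xi^0$ for all large times, in the sense that
\begin{equation}\label{decomp}
u(x,t)=\sum_{i=1}^N w\big(x-\xi^0_i(t)-h_i(t)\big)+\psi(x,t)
\end{equation}
with $h$ and $\psi$ of lower order. Our purpose is to give a short proof of their theorem, in the following form.

\begin{theorem}\label{mainthm}
Let $s\in(0,1)$, let $W\in C^{4,1}(\R)$ satisfy~\eqref{Wprop}, and let $N\ge2$. There are constants $T_0,C\ge1$ such that, for every $T\ge T_0$, equation~\eqref{maineq} has a solution of the form~\eqref{decomp} with $h\in C^1([T,+\infty);\R^N)$, $h(T)=0$, $\psi(\cdot,T)=0$, and
$$
|\psi(x,t)|\le C\min\left\{t^{-\frac{2s}{1+2s}},|x|^{-2s}\right\},\qquad|h(t)|+t|\dot h(t)|\le C\,t^{\frac{1-2s}{1+2s}}
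$$
for all $x\in\R$ and $t\ge T$. In particular, as $t\to+\infty$, we have $t^{-\frac1{1+2s}}h(t)\to0$ for every $s$, and $h(t)\to0$ if $s\in(1/2,1)$.
\end{theorem}

This contains~\cite[Theorem~1.1]{CDP20}. The exponent in the bound for $h$ is smaller than all those allowed by the quantitative version~\cite[Theorem~3.1]{CDP20}. For instance, $h$ is bounded when $s=1/2$.

The proof in~\cite{CDP20}, the only earlier one that we know, is a Lyapunov-Schmidt reduction. There, $\psi$ is required to be orthogonal to the $N$ translation modes. The projected linear problem is estimated through a blow-up argument and the spectral non-degeneracy of $w$. Then $\psi$ is found by a contraction, and $h$ by the Schauder theorem, which calls for H\"older estimates on the reduced problem.

We impose no orthogonality. The initial conditions in Theorem~\ref{mainthm} already determine $u$, so all we have to do is locate its dislocations. We follow them with points $\zeta_i(t)$ that move according to
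$$
\dot\zeta_i=-\kappa\int_\R\phi\,Z_i\,dx,\qquad\mbox{where}\quad\phi:=u-\sum_{j=1}^Nw(\cdot-\zeta_j)\quad\mbox{and}\quad Z_i:=w'(\cdot-\zeta_i),
$$
for a constant $\kappa>0$. This adds to the equation for $\phi$ an integral operator with kernel $\kappa\sum_iZ_i(x)Z_i(y)$, which damps the translation modes. A term with this sign would normally destroy the maximum principle. But $w'$ decays like $|x|^{-1-2s}$, so that, for small $\kappa$,
\begin{equation}\label{key}
\kappa\sum_{i=1}^NZ_i(x)Z_i(y)\le\frac1{|x-y|^{1+2s}}\quad\mbox{for all }x\ne y.
\end{equation}
The new term is thus absorbed by the kernel of $\Ds$, and the maximum principle survives. An explicit barrier now bounds $\phi$, and testing the equation with $Z_i$ yields~\eqref{system} up to a small error. The same maximum principle, in stationary form, gives the required estimates on $w$.

Since the argument applies to any nearby initial datum, it also proves stability.

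\begin{theorem}\label{stabthm}
Let $s\in(1/2,1)$, let $T$ be sufficiently large, and let $u$ be as in Theorem~\ref{mainthm}. Let $\widetilde u$ be the solution of~\eqref{maineq} with $\widetilde u(\cdot,T)=u(\cdot,T)+\eta$, where $\eta$ is measurable and $|\eta(x)|\le\min\{T^{-\frac{2s}{1+2s}},|x|^{-2s}\}$. Then there is $b\in\R$ such that
$$
\|\widetilde u(\cdot,t)-u(\cdot-b,t)\|_{L^\infty(\R)}\le C\,t^{\frac{1-2s}{1+2s}}\quad\mbox{for all }t>T,
$$
with $C$ depending only on $s$, $W$, and $N$. If $\eta$ is odd, then $b=0$.
\end{theorem}

For small odd $\eta$ this is~\cite[Theorem~1.2]{CDP20}. It is suggested there that oddness might be relaxed.

\begin{remark}
Several ingredients are borrowed. The equation for $\zeta$ is the phase adaptation that Stannat~\cite{S13} introduced for the Nagumo equation, where $\kappa$ is taken \emph{large} to gain coercivity in $L^2$. What appears to be new is its use with \emph{small} $\kappa$, together with~\eqref{key}, which is a minorization of Doeblin type. Our barrier is a linearized relative of those of Fife \& McLeod~\cite{FM77}. From~\cite{CDP20} we take the size of the weight, the variational description of $\beta$, and the way the interaction term is expanded in Lemmas~\ref{Elem} and~\ref{intlem}. The idea of following an extremal gap in~\eqref{system} comes from~\cite[Lemma~8.2]{FIM09} and~\cite[Lemma~4.2]{CDP20}. No result of these works is used without proof. The facts that we do quote are listed in Subsection~\ref{knownsub}.
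\end{remark}

Section~\ref{notsec} fixes the notation. Section~\ref{outsec} reduces Theorem~\ref{mainthm} to three propositions. The one concerning system~\eqref{system} is proved in Section~\ref{dynsec}. The other two are proved in Sections~\ref{phisec} and~\ref{xisec}, after the maximum principles of Section~\ref{mpsec} and the estimates on $w$ of Section~\ref{layersec}. Section~\ref{stabsec} deals with Theorem~\ref{stabthm}.

\section{Notation}\label{notsec}

\noindent
We set
$$
\alpha:=\frac1{1+2s},\qquad\nu:=2s\alpha=1-\alpha,\qquad a:=W''(0),\qquad\delta:=\frac14\min_i(\beta_{i+1}-\beta_i).
$$
We write $H:=\chi_{(0,+\infty)}$ and $\langle f,g\rangle:=\int_\R fg\,dx$. On $\R^N$ we use the maximum norm, and $\bar h:=N^{-1}\sum_ih_i$. The space $C^k_b$ consists of the $C^k$ functions on $\R$ that are bounded along with their derivatives up to order $k$. Constants are \emph{generic} if they depend only on $s$, $W$, $N$, and the number $K$ of Theorem~\ref{mainthm2}. The letters $C$ and $c$, and the symbol $O(\cdot)$, refer to such constants.

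\subsection{Known facts}\label{knownsub}
By~\cite[Theorems~2.4 and~2.7]{CS15}, problem~\eqref{layer} has a unique increasing solution. It satisfies $w(-x)=1-w(x)$ and
\begin{equation}\label{wdecay}
0<w'(x)\le C_0(1+|x|)^{-1-2s},\qquad|w(x)-H(x)|\le C(1+|x|)^{-2s}.
\end{equation}
As $W'\in C^{3,1}$, the Schauder estimates for $\Ds$ give $w\in C^4_b$; see~\cite[Lemma~4.4]{CS14} and iterate~\cite[Proposition~2.8]{S07}. In particular, $\Ds w'+W''(w)w'=0$. We fix once and for all
$$
\kappa:=\frac1{NC_0^2}.
$$

The semigroup $S_t$ generated by $-\Ds$ is the convolution with an even probability density. Since $W'$ is Lipschitz, every $u_0\in L^\infty(\R)$ gives rise to a unique \emph{mild} solution of~\eqref{maineq}, that is, a function $u$, bounded on bounded time intervals, with
$$
u(\cdot,t)=S_{t-T}u_0-\int_T^tS_{t-\tau}W'(u(\cdot,\tau))\,d\tau.
$$
If $u_0\in C^3_b$, then $u$ is \emph{classical}: $u$, $\partial_tu$, $\partial_xu$, and $\partial^2_xu$ are continuous and bounded on each strip $\R\times[T,T_1]$, and~\eqref{maineq} holds pointwise. This is standard semigroup theory (see, e.g.,~\cite[Section~2]{CR13}): one runs the Picard iteration among functions with two bounded, uniformly continuous derivatives, and these derivatives cannot blow up because they solve linear equations.

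\subsection{The weight}
For $t\ge1$, let
$$
\Phi(x,t):=(t^{2\alpha}+x^2)^{-s},\qquad\mbox{so that}\qquad\Phi\le\min\{t^{-\nu},|x|^{-2s}\}\le2\Phi.
$$

\begin{lemma}\label{Philem}
Let $t\ge1$ and $|y|\le(|\beta|+2\delta)t^\alpha$. Then
\begin{align}
\label{far}|(w-H)(x-y)|+w'(x-y)&\le C\Phi(x,t)&&\mbox{if }|x-y|\ge\delta t^\alpha,\\
\label{all}w'(x-y)&\le Ct^\nu\Phi(x,t)&&\mbox{for all }x\in\R,\\
\label{PhiDs}|\partial_t\Phi(x,t)|+|\Ds\Phi(x,t)|&\le Ct^{-\nu}\Phi(x,t)&&\mbox{for all }x\in\R.
\end{align}
\end{lemma}
\begin{proof}
If $|x-y|\ge\delta t^\alpha$, then $|x-y|\ge c(t^\alpha+|x|)$, and~\eqref{wdecay} gives~\eqref{far}. Otherwise $t^\nu\Phi\ge c$. This proves~\eqref{all}. Next, $|\partial_t\Phi|\le\Phi/t$. By scaling, it remains to check that $|\Ds\omega|\le C\omega$ for $\omega(x):=(1+x^2)^{-s}$. Let $R:=(1+|x|)/2$. In the integral defining $\Ds\omega(x)$, increments larger than $R$ contribute $O(R^{-2s})$ because $\omega$ is bounded. So do the others, because $|\omega''|\le CR^{-2-2s}$ in $[x-R,x+R]$.
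\end{proof}

\section{Outline of the proof of Theorem~\ref{mainthm}}\label{outsec}

\noindent
It costs nothing to allow more general initial data.

\begin{theorem}\label{mainthm2}
Let $K\ge1$. There are generic constants $T_0,C\ge1$ and $\varepsilon_0>0$ with the following property. Let $T\ge T_0$, $h^0\in\R^N$, and $\psi_0\in C^3_b$ satisfy $|h^0|\le\varepsilon_0T^\alpha$ and $|\psi_0|\le K\Phi(\cdot,T)$. Then the solution of~\eqref{maineq} with
$$
u(x,T)=\sum_{i=1}^Nw(x-\xi^0_i(T)-h^0_i)+\psi_0(x)
$$
has the form~\eqref{decomp}, with $|\psi|\le C\Phi$ and $h\in C^1$ such that, for all $t\ge T$ and all $i$,
\begin{equation}\label{hest}
|h_i-\bar h|+t|\dot h_i|\le C\Big((T/t)^\nu|h^0|+t^{1-2\nu}\Big),\qquad\Big|\frac{d\bar h}{dt}\Big|\le Ct^{-2\nu}.
\end{equation}
Moreover, $h_i(T)=h^0_i-\gamma\langle\psi_0,w'(\cdot-\xi^0_i(T)-h^0_i)\rangle$. If $\psi_0$ is odd and $h^0_i=-h^0_{N+1-i}$ for all $i$, then $h_i=-h_{N+1-i}$ for all $i$, and hence $\bar h=0$.
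\end{theorem}

Theorem~\ref{mainthm} is the case $h^0=0$, $\psi_0=0$, since $1-2\nu=\frac{1-2s}{1+2s}$.

Let $u$ be as in Theorem~\ref{mainthm2}. Given $\zeta\in\R^N$, write
$$
w_i:=w(\cdot-\zeta_i),\qquad Z_i:=w'(\cdot-\zeta_i),\qquad z:=\sum_{i=1}^Nw_i,\qquad\phi:=u-z,\qquad m_i:=\langle\phi,Z_i\rangle,
$$
and let $\zeta=\zeta(t)$ solve
\begin{equation}\label{zetaeq}
\dot\zeta=-\kappa m,\qquad\zeta(T)=\xi^0(T)+h^0.
\end{equation}
The right-hand side is continuous in $t$. It is bounded and Lipschitz in $\zeta$, locally uniformly in $t$, because $w',w''\in L^1(\R)$ (see Proposition~\ref{layerprop}). Hence $\zeta$ is unique, global, and of class $C^1$. Note that $\phi(\cdot,T)=\psi_0$, and that $|m|\le\|\phi(\cdot,t)\|_\infty$ since $\int_\R w'=1$.

We have $\partial_tz=\kappa\sum_im_iZ_i$ and $\Ds z=-\sum_iW'(w_i)$. Therefore
\begin{equation}\label{phieq}
\PP\phi=-E,\qquad\mbox{where}\quad\PP v:=\partial_tv+\Ds v+qv+\kappa\sum_{i=1}^N\langle v,Z_i\rangle Z_i
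\end{equation}
and
$$
q:=\int_0^1W''(z+\tau\phi)\,d\tau,\qquad E:=W'(z)-\sum_{i=1}^NW'(w_i).
$$
We regard $q$ and $Z_i$ as given coefficients, so that $\PP$ is linear.

We estimate $\phi$ and $\zeta$ on any interval $[T,T_1]$ on which
\begin{equation}\label{boot}
|\zeta(t)-\xi^0(t)|\le\delta t^\alpha\qquad\mbox{and}\qquad\|\phi(\cdot,t)\|_\infty\le t^{-\nu/2}.
\end{equation}
In the next two statements, $T$ is larger than a generic constant. No constant depends on $T$, $T_1$, or $\varepsilon_0$.

\begin{proposition}\label{phiprop}
If~\eqref{boot} holds in $[T,T_1]$, then $|\phi|\le C\Phi$ in $\R\times[T,T_1]$.
\end{proposition}

The points $\zeta_i$ lag slightly behind the dislocations. We correct them by setting
$$
\xi:=\zeta-\gamma m,\qquad h:=\xi-\xi^0.
$$

\begin{proposition}\label{xiprop}
If~\eqref{boot} holds in $[T,T_1]$, then $|\xi-\zeta|\le Ct^{-\nu}$ and $|\dot\xi-F(\xi)|\le Ct^{-2\nu}$ there.
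\end{proposition}

The third statement involves only system~\eqref{system}.

\begin{proposition}\label{odeprop}
Let $1\le T<T_1$, and let $\xi=\xi^0+h$ be any $C^1$ curve with $|h|\le\frac32\delta t^\alpha$ and $|\dot\xi-F(\xi)|\le Mt^{-2\nu}$ in $[T,T_1]$. Then~\eqref{hest} holds in $[T,T_1]$, with $h(T)$ in place of $h^0$ and with $C$ depending also on $M$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{mainthm2}]
If $\varepsilon_0<\delta$ and $T_0$ is large, both inequalities in~\eqref{boot} are strict at $t=T$. Suppose that they hold in $[T,T_1]$. By Proposition~\ref{xiprop}, for large $T_0$ we may apply Proposition~\ref{odeprop}. Since $|h(T)|\le|h^0|+CT^{-\nu}$ and $t^{-\nu}\le t^{1-2\nu}$, we obtain~\eqref{hest} in $[T,T_1]$. Integrating its second inequality gives $|\bar h(t)|\le|h(T)|+CT^{-\nu}t^\alpha$. Together with Proposition~\ref{phiprop}, this shows that
$$
|\zeta(t)-\xi^0(t)|\le C(\varepsilon_0+T^{-\nu})\,t^\alpha\qquad\mbox{and}\qquad\|\phi(\cdot,t)\|_\infty\le Ct^{-\nu}\qquad\mbox{in }[T,T_1].
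$$
For $\varepsilon_0$ small and $T_0$ large, both inequalities in~\eqref{boot} are therefore strict at $T_1$. By continuity, \eqref{boot} holds for all $t\ge T$, and so do the estimates just obtained.

Define $\psi$ by~\eqref{decomp}. By the mean value theorem and~\eqref{all},
$$
|\psi|\le|\phi|+\sum_{i=1}^N|w(\cdot-\zeta_i)-w(\cdot-\xi_i)|\le C\Phi+C|\xi-\zeta|\,t^\nu\Phi\le C\Phi.
$$
The formula for $h(T)$ is the definition of $\xi(T)$. Finally, suppose that the data are symmetric, and recall from Lemma~\ref{betalem} that $\beta_i=-\beta_{N+1-i}$. Uniqueness for~\eqref{maineq} gives $u(-x,t)=N-u(x,t)$. Uniqueness for~\eqref{zetaeq} then gives $\zeta_i=-\zeta_{N+1-i}$, and $\xi=\zeta+\gamma\kappa^{-1}\dot\zeta$ inherits this symmetry.
\end{proof}

\section{Analysis of the dynamical system~\eqref{system}}\label{dynsec}

\noindent
As $F$ is homogeneous of degree $-2s$, the curve~\eqref{xi0} solves~\eqref{system} if and only if $F(\beta)=\alpha\beta$.

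\begin{lemma}\label{betalem}
The equation $F(\beta)=\alpha\beta$ has a unique solution with $\beta_1<\dots<\beta_N$, and $\beta_i=-\beta_{N+1-i}$.
\end{lemma}
\begin{proof}
The solutions are the interior critical points of
$$
V(b):=\frac\alpha2\sum_ib_i^2+\frac\gamma{2s}\sum_{i<j}\int_{b_j-b_i}^1\frac{dr}{r^{2s}}
$$
in the cone $\{b_1\le\dots\le b_N\}$. There, $V$ is strictly convex, lower semicontinuous, and coercive, so it has a unique minimizer. At a boundary point, either $V=+\infty$ or its derivative in the direction $(1,2,\dots,N)$ is $-\infty$. Hence the minimizer is interior. The symmetry follows from uniqueness.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{odeprop}]
The bound on $d\bar h/dt$ holds because $\sum_iF_i=0$.

For an increasing $\xi\in\R^N$, let $d_i:=\xi_{i+1}-\xi_i$ be its gaps. For $j\ne i,i+1$, let $e_{ij}$ be the distance from $\xi_j$ to $[\xi_i,\xi_{i+1}]$, which is a sum of gaps other than $d_i$. Then
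$$
F_{i+1}(\xi)-F_i(\xi)=\frac\gamma{2s}\bigg\{2d_i^{-2s}+\sum_{j\ne i,i+1}\Big((e_{ij}+d_i)^{-2s}-e_{ij}^{-2s}\Big)\bigg\}.
$$
By the convexity of $r^{-2s}$, this expression is non-decreasing in each gap other than $d_i$.

Along our curve, set
$$
\lambda_i:=\frac{d_i}{\beta_{i+1}-\beta_i}=t^\alpha+\frac{h_{i+1}-h_i}{\beta_{i+1}-\beta_i}\in\Big[\frac{t^\alpha}4,2t^\alpha\Big],\qquad\theta_i:=\lambda_i^{1+2s}-t.
$$
By the mean value theorem, $|\theta_i|$ is comparable to $t^\nu|h_{i+1}-h_i|$. Suppose that, at some time, $\theta_i=\max_k\theta_k$. Then the configuration $\lambda_i\beta$ has the same $i$-th gap as $\xi$, and its other gaps are at least as large. Hence
$$
F_{i+1}(\xi)-F_i(\xi)\le F_{i+1}(\lambda_i\beta)-F_i(\lambda_i\beta)=\alpha\lambda_i^{-2s}(\beta_{i+1}-\beta_i).
$$
It follows that $\dot\lambda_i\le\alpha\lambda_i^{-2s}+Ct^{-2\nu}$, and thus $\dot\theta_i\le Ct^{-\nu}$. So the Lipschitz function $\max_k\theta_k$ has derivative at most $Ct^{-\nu}$ a.e. In the same way, $\min_k\theta_k$ has derivative at least $-Ct^{-\nu}$. Integrating, we get $|\theta_i(t)|\le CT^\nu|h(T)|+Ct^{1-\nu}$, that is,
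$$
|h_{i+1}-h_i|\le C\Big((T/t)^\nu|h(T)|+t^{1-2\nu}\Big).
$$
This bounds $h_i-\bar h$. Finally, $F$ depends only on the gaps, and its differential is $O(1/t)$ on the segment from $\xi^0$ to $\xi$. Hence $t|\dot h|\le C\max_i|h_{i+1}-h_i|+Mt^{1-2\nu}$.
\end{proof}

\section{Two maximum principles}\label{mpsec}

\noindent
From~\eqref{wdecay} and $|x-y|\le(1+|x|)(1+|y|)$ we get $w'(x)w'(y)\le C_0^2|x-y|^{-1-2s}$. The right-hand side is translation invariant, so our choice of $\kappa$ gives~\eqref{key} for every $\zeta\in\R^N$.

Let $\rho(x):=(1+x^2)^{s/2}$. Since $\rho''$ is bounded and $|\rho(x+y)-\rho(x)|\le|y|^s$, the function $\Ds\rho$ is bounded. Let $v\in C^2(\R)$ be \emph{non-negative}, with $v/\rho$ bounded and $v(x_0)=0$. Then, by~\eqref{key},
\begin{equation}\label{touch}
\Ds v(x_0)+\kappa\sum_{i=1}^N\langle v,Z_i\rangle Z_i(x_0)=-\int_\R v(y)\bigg(\frac1{|x_0-y|^{1+2s}}-\kappa\sum_{i=1}^NZ_i(x_0)Z_i(y)\bigg)dy\le0.
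\end{equation}
The same is true if the sum is replaced by one of its terms. Both results of this section follow from this inequality.

\begin{proposition}\label{parprop}
Let $v$, $\partial_tv$, $\partial_xv$, and $\partial_x^2v$ be bounded and continuous in $\R\times[T,T_1]$. If $\PP v\ge0$ and $v(\cdot,T)\ge0$, then $v\ge0$.
\end{proposition}
\begin{proof}
Take $\Lambda>\|W''\|_\infty+\|\Ds\rho\|_\infty$, so that $\PP(e^{\Lambda t}\rho)>0$. For $\varepsilon>0$, the function $V:=v+\varepsilon e^{\Lambda t}\rho$ satisfies $\PP V>0$. It is positive at $t=T$ and for large $|x|$. If it vanished, it would do so for the first time at some $(x_0,t_0)$ with $t_0>T$. There $\partial_tV\le0$, and~\eqref{touch} would give $\PP V\le0$. Hence $V>0$, and we let $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{ellprop}
Let $v\in C^2(\R)$ be bounded and satisfy $|\Ds v+W''(w)v|\le Mw'$. Then
$$
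|v|\le M'w',\qquad\mbox{with}\quad M':=\gamma\,(M/\kappa+\|v\|_\infty).
$$
\end{proposition}
\begin{proof}
Let $\LL f:=\Ds f+W''(w)f+\kappa\langle f,w'\rangle w'$. Then $\LL w'=\kappa\gamma^{-1}w'$, and so the bounded functions $f:=M'w'\pm v$ satisfy $\LL f\ge0$. As $W''(w)\rho\to+\infty$ at infinity, $\LL\rho>0$ outside a compact set. Hence $P:=\rho+Aw'$ satisfies $\LL P>0$ in $\R$ for $A$ large. If $f$ were negative somewhere, $-f/P$ would attain a maximum $\varepsilon>0$ at some $x_0$. Then $f+\varepsilon P\ge0$ would vanish at $x_0$, and~\eqref{touch} would contradict $\LL(f+\varepsilon P)>0$.
\end{proof}

\section{On the asymptotic behavior of the layer solution}\label{layersec}

\noindent
The next estimates were obtained in~\cite[Propositions~5.1 and~5.2]{CDP20} by means of odd barriers and an auxiliary potential. The decay of $w''$ was also derived in~\cite[Theorem~1.2]{CFI24} from the fundamental solution. We deduce both from Proposition~\ref{ellprop} and scaling.

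\begin{proposition}\label{layerprop}
For all $x\ne0$,
\begin{equation}\label{wexp}
(1+|x|)\,|w''(x)|\le Cw'(x)\qquad\mbox{and}\qquad w(x)-H(x)=-\frac1{2sa}\,\frac x{|x|^{1+2s}}+O(|x|^{-4s}).
\end{equation}
\end{proposition}
\begin{proof}
We have $\Ds w''+W''(w)w''=-W'''(w)(w')^2$, so Proposition~\ref{ellprop} gives $|w''|\le Cw'$. In particular, $v:=xw''$ is bounded. Consider the identity
$$
\Ds[w'(\lambda\,\cdot)](x)=-\lambda^{2s}W''(w(\lambda x))\,w'(\lambda x).
$$
Since $v$ is bounded and $w\in C^4_b$, we may differentiate it at $\lambda=1$ under the integral sign. We find
$$
\Ds v+W''(w)v=-\big(2sW''(w)+W'''(w)\,xw'\big)\,w'=O(w').
$$
Proposition~\ref{ellprop} now gives $|v|\le Cw'$, and the first estimate follows.

The function $r:=w-H$ is odd, with $|r(y)|\le C|y|^{-2s}$ and $|r''(y)|\le C|y|^{-2-2s}$ for $y\ne0$. Let $x>0$. We claim that
$$
\Ds r(x)=\mathrm{P.V.}\int_\R\frac{r(x)-r(y)}{|x-y|^{1+2s}}\,dy=O(x^{-4s}).
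$$
The region $|y-x|<x/2$ contributes $O(x^{-4s})$, by the bound on $r''$. Outside of it, so do the term with $r(x)$ and the term with $r(y)$ for $|y|>x/2$, by the bound on $r$. By oddness, what remains is
$$
-\int_0^{x/2}r(y)\Big((x-y)^{-1-2s}-(x+y)^{-1-2s}\Big)dy=O\bigg(x^{-2-2s}\int_0^xy^{1-2s}\,dy\bigg)=O(x^{-4s}).
$$
This proves the claim. Since $\Ds H(x)=x^{-2s}/(2s)$ and $W'(w)=W'(r)=ar+O(r^2)$, equation~\eqref{layer} reads $x^{-2s}/(2s)+ar(x)=O(x^{-4s})$. The case $x<0$ follows by symmetry.
\end{proof}

\section{Estimating $\phi$. Proof of Proposition~\ref{phiprop}}\label{phisec}

\noindent
In this section and the next we assume~\eqref{boot}. The intervals $I_i:=\{x:|x-\zeta_i|<\delta t^\alpha\}$ are then disjoint. Set
$$
r_j:=(w-H)(\cdot-\zeta_j),\qquad\ell_i:=\sum_{j\ne i}r_j.
$$
Since $z-w_i-\ell_i$ and $w_j-r_j$ take integer values, for every $i$ we have
\begin{equation}\label{Eform}
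W''(z)=W''(w_i+\ell_i),\qquad E=W'(w_i+\ell_i)-W'(w_i)-\sum_{j\ne i}W'(r_j).
\end{equation}
Also, by~\eqref{far} and~\eqref{wdecay},
\begin{equation}\label{outside}
|r_j|+Z_j\le C\Phi\le Ct^{-\nu}\ \mbox{ in }\R\setminus I_j,\qquad\int_{\R\setminus I_j}Z_j\,dx\le Ct^{-\nu}.
\end{equation}

\begin{lemma}\label{Elem}
Let $D_i:=|W''(z)-W''(w_i)|Z_i$. Then
$$
|E|+D_i\le C\Phi,\qquad\int_\R D_i\,dx\le Ct^{-\nu},\qquad\langle Z_i,Z_j\rangle\le Ct^{-\nu}\ \mbox{ for }j\ne i.
$$
\end{lemma}
\begin{proof}
Given $x$, choose $i$ such that $x\notin I_j$ for all $j\ne i$. Then~\eqref{Eform} gives $|E|\le C\sum_{j\ne i}|r_j|\le C\Phi$ at $x$. In $I_i$ we have $D_i\le C|\ell_i|Z_i\le C\Phi Z_i$, and elsewhere $D_i\le CZ_i$. Both bounds on $D_i$ now follow from~\eqref{outside}. Lastly, at each point one of $Z_i$ and $Z_j$ is at most $Ct^{-\nu}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{phiprop}]
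By~\eqref{boot}, we have $|q-W''(z)|+|\dot\zeta|\le Ct^{-\nu/2}$. Moreover,
$$
W''(z)\ge\frac a2-A\sum_{i=1}^NZ_i
$$
for some generic $A>0$. Indeed, if $R$ is large and $|x-\zeta_i|\ge R$ for all $i$, then $z$ is close to an integer and $W''(z)\ge a/2$. At any other point, some $Z_i$ is at least $\min_{[-R,R]}w'>0$.

We apply $\PP$ to $\Phi$. Dropping the last term in~\eqref{phieq}, which is positive, and using~\eqref{PhiDs} and $\Phi\le t^{-\nu}$, we get
\begin{equation}\label{bar1}
\PP\Phi\ge\Big(\frac a2-Ct^{-\nu/2}\Big)\Phi-At^{-\nu}\sum_{i=1}^NZ_i.
\end{equation}
Next, since $\Ds Z_i=-W''(w_i)Z_i$,
$$
\PP(t^{-\nu}Z_i)=t^{-\nu}\bigg(-\frac\nu tZ_i-\dot\zeta_i\,\partial_xZ_i+\big(q-W''(w_i)\big)Z_i+\kappa\sum_{j=1}^N\langle Z_i,Z_j\rangle Z_j\bigg).
$$
The last sum is at least $\gamma^{-1}Z_i$. We also know that $|\partial_xZ_i|\le CZ_i$ by~\eqref{wexp}, that $t^{-\nu}Z_i\le C\Phi$ by~\eqref{all}, and that $D_i\le C\Phi$. Hence
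\begin{equation}\label{bar2}
\PP(t^{-\nu}Z_i)\ge\frac\kappa\gamma\,t^{-\nu}Z_i-Ct^{-\nu/2}\Phi.
\end{equation}
By~\eqref{bar1} and~\eqref{bar2}, if $T$ is large, the function
$$
B:=\Phi+\frac{A\gamma}\kappa\,t^{-\nu}\sum_{i=1}^NZ_i\qquad\mbox{satisfies}\qquad\PP B\ge\frac a4\,\Phi\quad\mbox{and}\quad\Phi\le B\le C\Phi.
$$
On the other hand, $|\PP\phi|=|E|\le C\Phi$ and $|\phi(\cdot,T)|\le K\Phi(\cdot,T)$. Proposition~\ref{parprop} thus applies to $MB\pm\phi$ for a generic $M$, and gives $|\phi|\le MB\le C\Phi$.
\end{proof}

\section{The equation for $\xi$. Proof of Proposition~\ref{xiprop}}\label{xisec}

\noindent
We first compute the force acting on the $i$-th dislocation.

\begin{lemma}\label{intlem}
We have $\gamma\langle E,Z_i\rangle=F_i(\zeta)+O(t^{-2\nu})$.
\end{lemma}
\begin{proof}
Let $R:=\delta t^\alpha$, so that $R^{-2s}=O(t^{-\nu})$. By Lemma~\ref{Elem} and~\eqref{outside}, the set $\R\setminus I_i$ contributes $O(t^{-2\nu})$ to $\langle E,Z_i\rangle$. In $I_i$, a Taylor expansion of~\eqref{Eform} gives $E=(W''(w_i)-a)\ell_i+O(t^{-2\nu})$. Therefore
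$$
\langle E,Z_i\rangle=\int_{-R}^Rg(y)\,\ell_i(\zeta_i+y)\,dy+O(t^{-2\nu}),\qquad\mbox{where}\quad g:=(W''(w)-a)\,w'.
$$
The function $g$ is even, $|g|\le Cw'$, and $\int_\R g=W'(1)-W'(0)-a=-a$. Consequently,
$$
\int_{-R}^Rg\,dy=-a+O(R^{-2s}),\qquad\int_{-R}^Ryg\,dy=0,\qquad\int_{-R}^Ry^2|g|\,dy\le CR^{2-2s}.
$$
In $I_i$ we have $|\ell_i|\le CR^{-2s}$ and, by~\eqref{wexp}, $|\partial_x^2\ell_i|\le CR^{-2-2s}$. Expanding $\ell_i$ at $\zeta_i$, we obtain $\langle E,Z_i\rangle=-a\ell_i(\zeta_i)+O(t^{-2\nu})$. Finally, the second estimate in~\eqref{wexp} gives
$$
-a\ell_i(\zeta_i)=-a\sum_{j\ne i}(w-H)(\zeta_i-\zeta_j)=\gamma^{-1}F_i(\zeta)+O(t^{-2\nu}).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{xiprop}]
By Proposition~\ref{phiprop}, the quantities $\phi$, $m$, $\dot\zeta$, $\xi-\zeta$, and $q-W''(z)$ are all $O(t^{-\nu})$. We have
$$
\langle\Ds\phi,Z_i\rangle=\langle\phi,\Ds Z_i\rangle=-\langle W''(w_i)\phi,Z_i\rangle.
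$$
Indeed, the first identity holds for compactly supported $C^2$ functions by Fubini's theorem. It extends to $\phi(\cdot,t)\in C^2_b$ by cutting off, since $Z_i$ and $\Ds Z_i$ are integrable.

Now differentiate $m_i=\langle\phi,Z_i\rangle$, and insert~\eqref{phieq} in the form $\partial_t\phi=-\Ds\phi-q\phi-E+\sum_j\dot\zeta_jZ_j$. As $\langle Z_i,Z_i\rangle=\gamma^{-1}$, we find
\begin{equation}\label{xieq}
\frac{\dot\xi_i}\gamma=\frac{\dot\zeta_i}\gamma-\dot m_i=\langle E,Z_i\rangle+\big\langle(q-W''(w_i))\phi,Z_i\big\rangle-\sum_{j\ne i}\dot\zeta_j\langle Z_j,Z_i\rangle+\dot\zeta_i\langle\phi,\partial_xZ_i\rangle.
\end{equation}
By Lemma~\ref{Elem} and $w''\in L^1(\R)$, the last three terms are $O(t^{-2\nu})$. Lemma~\ref{intlem} then gives $\dot\xi=F(\zeta)+O(t^{-2\nu})$. For $T$ large, all gaps on the segment from $\zeta$ to $\xi$ are at least $\delta t^\alpha$. Hence $|F(\zeta)-F(\xi)|\le Ct^{-1}|\xi-\zeta|\le Ct^{-2\nu}$.
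\end{proof}

This completes the proof of Theorems~\ref{mainthm2} and~\ref{mainthm}.

\section{Stability results}\label{stabsec}

\noindent
We first remove the smoothness assumption on the initial datum.

\begin{lemma}\label{roughlem}
Theorem~\ref{mainthm2} remains true if $\psi_0$ is only measurable.
\end{lemma}
\begin{proof}
Mollify $\psi_0$ with even kernels supported in $[-1,1]$. This gives smooth data $\psi_0^k\to\psi_0$ a.e., odd if $\psi_0$ is, with $|\psi_0^k|\le C\Phi(\cdot,T)$. Theorem~\ref{mainthm2} applies to the corresponding solutions $u^k$ with constants independent of $k$. Iterating the Duhamel formula, we get
$$
|u^k-u|(\cdot,t)\le e^{\|W''\|_\infty(t-T)}S_{t-T}|\psi_0^k-\psi_0|.
$$
So $u^k\to u$ pointwise for $t>T$, and boundedly on bounded time intervals. The map $t\mapsto u(\cdot,t)$ is continuous in $L^1_{\rm loc}(\R)$. Hence~\eqref{zetaeq} still has a $C^1$ solution $\zeta$, and $\zeta^k\to\zeta$ locally uniformly by Gronwall's inequality. It follows that $\phi^k$, $m^k$, and $\xi^k$ converge. The right-hand side of~\eqref{xieq} contains no derivative of $\phi$. It therefore converges, locally boundedly, to the same expression for $u$, which is continuous in $t$. Thus $\xi\in C^1$, $\dot\xi^k\to\dot\xi$ for $t>T$, and all conclusions pass to the limit.
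\end{proof}

\begin{proof}[Proof of Theorem~\ref{stabthm}]
Apply Lemma~\ref{roughlem} with $h^0=0$, $\psi_0=\eta$, and $K=2$. It writes $\widetilde u$ in the form~\eqref{decomp}, with some $\widetilde h$ and $\widetilde\psi$. Since $s>1/2$, the function $t^{-2\nu}$ is integrable at infinity. By~\eqref{hest}, the mean of $\widetilde h$ converges to some $b$, which vanishes if $\eta$ is odd, and $|\widetilde h_i-b|\le Ct^{1-2\nu}$. If $h$ and $\psi$ are those of Theorem~\ref{mainthm}, we conclude that
$$
\|\widetilde u(\cdot,t)-u(\cdot-b,t)\|_\infty\le\|w'\|_\infty\sum_{i=1}^N|\widetilde h_i-b-h_i|+\|\widetilde\psi(\cdot,t)\|_\infty+\|\psi(\cdot,t)\|_\infty\le Ct^{1-2\nu}.\qedhere
$$
\end{proof}

\begin{remark}
Lemma~\ref{roughlem} also recovers~\cite[Theorem~3.1]{CDP20}. In that statement, the data are symmetric, $\psi_0$ is orthogonal to each $Z_i(\cdot,T)$, and $|h^0|\le\varepsilon T^{1-\mu}$ for a small $\varepsilon$ and certain $\mu\in(\nu,2\nu)$. In this case $h(T)=h^0$, $\psi(\cdot,T)=\psi_0$, and $\bar h=0$. Then~\eqref{hest} gives $t^{\mu-1}|h|+t^\mu|\dot h|\le C(\varepsilon+T^{\mu-2\nu})$, which is as small as required there when $\varepsilon$ is small and $T$ is large.
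\end{remark}

\end{document}
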